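# Universal and Persistent Recurrences in Strongly Driven Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle bound in a one-dimensional short-range well and driven by a strong sinusoidal force returns to its initial state once per cycle. These recurrences have been attributed to free motion in the field, which makes them decay as $1/t$. We prove that, at any fixed frequency and large quiver amplitude $\alpha$, this explanation holds only for $t\ll\alpha^{2/3}$. At $t\sim\alpha^{2/3}$ the recurrences follow a universal, exactly solvable law that depends on the well only through its integral. If that integral is negative the decay then stops, and the mean height remains of order $\alpha^{-2/3}$ as long as $t\ll\alpha^{4/3}$.

---

When an external force is much stronger than the force that binds a particle, it is natural to solve for the motion in the field and treat the binding as a correction. This approach is used throughout the physics of atoms in intense lasers, and shaken traps now test it with cold atoms [1]. Its weakness is that a correction which is small in one cycle can accumulate over many. One therefore needs to know how long the approximation lasts and what replaces it.

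We take up this question for the recurrences found numerically by Poduri, Browne and Patil [2]. They started a particle in the ground state of a well, applied a strong sinusoidal force, and saw the occupation of that state vanish and revive repeatedly. They concluded that these are decaying recurrences of an essentially free wavepacket, to which the well makes only minor corrections.

We determine the recurrence heights over a number of cycles that grows as a power of the field. There are three regimes: free decay, a universal crossover and, for an attractive well, a plateau. On the plateau the recurrences exceed the free prediction by a factor that diverges with the field.

The closest rigorous result is that of Fring, Kostrykin and Schrader [3], who proved in three dimensions that free evolution becomes exact at infinite amplitude for a pulse of fixed duration. Quantitative bounds for pulses appear in Ref. [4]. In the opposite limit of fixed amplitude and infinite time, the delta well is known to ionize completely [5]. The cycle-averaged Kramers–Henneberger potential [6], its states at the turning points, and their energy scale $\alpha^{-2/3}$ are familiar from high-frequency theory [7,8]. Its use at lower frequencies has been supported by averaging and Floquet arguments [9,10] and studied classically [11]. We know of no earlier proof that it controls a quantum amplitude on the time scales treated here, and of no earlier statement of the recurrence law.

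We use the Hamiltonian of Ref. [2],

$$
\mathcal H=p^2+V(x)+S\sin(\omega t)\,p,\qquad p=-i\partial_x . \tag{1}
$$

The frequency $\omega>0$ is fixed, above or below the ionization threshold. We write $T=2\pi/\omega$ and let $\alpha=S/\omega$ be large. The potential is any real Schwartz function with $g=\int V\ne0$. The initial state $\psi_0$ is any normalized Schwartz function with $\beta=|\int\psi_0|^2>0$, for example the ground state. We set

$$
\sigma=\operatorname{sgn}g,\qquad \ell=(2\pi^2\alpha/g^2)^{1/3},\qquad \epsilon=\alpha^{-1/2}.
$$

For the well $-\tfrac34\operatorname{sech}^2x$ of Ref. [2], $g=-3/2$ and $\beta=\Gamma(\tfrac14)^2/\Gamma(\tfrac34)^2$. Positive constants $C$ and $c$ below are independent of $\alpha$ and $t$.

Let $\Psi$ be the wavefunction and $X(t)=\alpha(1-\cos\omega t)$. Put $v(x)=V(-x)$ and $f(x)=\psi_0(-x)$. Then $\phi(x,t)=\Psi(X(t)-x,t)$ obeys

$$
i\partial_t\phi=[p^2+v(x-X(t))]\phi,\qquad \phi(0)=f. \tag{2}
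$$

At the recurrence times $t=nT$ the survival amplitude is $A(t)=\langle f,\phi(t)\rangle$, and the height of the recurrence is $P=|A|^2$. Free evolution gives

$$
A_0(t)=\langle f,e^{-itp^2}f\rangle=\beta(4\pi it)^{-1/2}[1+O(1/t)].
$$

An overbar will denote the average over a period. The averaged Hamiltonian is $\bar H=p^2+\bar V$, where

$$
\bar V=v*\rho,\qquad \rho(x)=\frac1{\pi\sqrt{x(2\alpha-x)}}\quad(0<x<2\alpha).
$$

**Theorem 1.** *For large $\alpha$ and all $0\le t=nT\le c\,\alpha^{4/3}$,*

$$
\bigl|A(t)-\langle f,e^{-it\bar H}f\rangle\bigr|\le C\bigl(\alpha^{-1/2}+t\,\alpha^{-5/3}\bigr). \tag{3}
$$

At late times the amplitude itself is only of order $\alpha^{-1/3}$. The error in Eq. (3) is smaller than this whenever $t\ll\alpha^{4/3}$.

In the variables $y=x/\ell$ and $\tau=t/\ell^2$, the averaged Hamiltonian near the turning point $x=0$ approaches

$$
h=-\partial_y^2+U(y),\qquad U(y)=\sigma y^{-1/2}\ \ (y>0),\qquad U(y)=0\ \ (y\le0).
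$$

The inverse square root potential is exactly solvable [12]. The Green function of $h$ at $y=y'=0$, which defines a spectral measure $\mu$, is

$$
\Omega(\zeta)=\int\frac{d\mu(\lambda)}{\lambda-\zeta}
=\frac1{2\kappa}\left[1-b\,\frac{D_{b^2-1}(2b)}{D_{b^2}(2b)}\right],
\qquad \kappa=\sqrt{-\zeta},\quad b=\frac{\sigma}{2\kappa^{3/2}}, \tag{4}
$$

where $D_\nu$ is the parabolic cylinder function. To check this, take $\kappa>0$ and $s=2\sqrt{\kappa y}+2b$. The recurrence relations show that $J=D_{b^2}(s)-bD_{b^2-1}(s)$ is the decaying solution for $y>0$, and that $\kappa J-J'=2\kappa D_{b^2}(s)$. Matching to $e^{\kappa y}$ gives $\Omega=J/(\kappa J-J')$ at $y=0$. Analytic continuation gives the other values of $\zeta$.

For $\operatorname{Im}\zeta>0$ we have $\operatorname{Im}(J'/J)>0$, and so $|\Omega|\le1/\operatorname{Re}\sqrt\zeta$. Hence $\mu$ has a density $N(\lambda)\le1/(\pi\sqrt\lambda)$ on $\lambda>0$. It has no atom at zero, since a zero-energy solution is linear for $y<0$. Expanding Eq. (4) in $b$ shows that $N$ differs from the free density $N_0=1/(2\pi\sqrt\lambda)$ by $O(\lambda^{-5/4})$ at infinity. Thus $N-N_0$ is integrable.

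For $\sigma=-1$ the slow decay of $U$ also produces infinitely many eigenvalues $\lambda_0<\lambda_1<\dots<0$. They are

$$
\lambda_j=-(4\nu_j)^{-2/3},\qquad D_{\nu_j}(-2\sqrt{\nu_j})=0 .
$$

The weight $w_j=\mu(\{\lambda_j\})$ is the square of the normalized eigenfunction at $y=0$. It is positive because the eigenfunction is a pure exponential for $y<0$, and $\sum w_j<\infty$. Let $E_j$ be the corresponding eigenvalues of $p^2+\bar V\,1_{x<\alpha}$, in increasing order, with $E_j=0$ once they are exhausted. We will see that $\ell^2E_j\to\lambda_j$. For $\sigma=+1$, all sums over $j$ are empty.

**Theorem 2.** *Let $\alpha\to\infty$ and $t_\alpha=o(\alpha^{4/3})$. Uniformly for $0\le t=nT\le t_\alpha$,*

$$
A(t)=A_0(t)+\frac\beta\ell\left[\sum_jw_je^{-iE_jt}+\int_0^\infty(N-N_0)\,e^{-i\lambda t/\ell^2}d\lambda\right]+o(1/\ell). \tag{5}
$$

The three regimes follow from this formula. The bracket is bounded, so for $1\ll t\ll\ell^2$ the free result $P\sim\beta^2/4\pi t$ is correct.

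For $t=\tau\ell^2$ with $\tau$ in a compact subset of $(0,\infty)$, we obtain the universal law

$$
\frac{\ell^2P}{\beta^2}\longrightarrow|K(\tau)|^2,\qquad K(\tau)=\int e^{-i\lambda\tau}d\mu(\lambda). \tag{6}
$$

The expansion of Eq. (4) in $b$ converges for large $|\zeta|$. Inverting this Laplace transform term by term gives

$$
K(\tau)=(4\pi i\tau)^{-1/2}\left[1-\sigma\,\Gamma(\tfrac34)\,(i\tau)^{3/4}+O(\tau^{3/2})\right].
$$

The well therefore changes the heights by a relative amount of order one at $t\sim\alpha^{2/3}$, so this limit on the free picture is sharp.

For $\ell^2\ll t\ll\ell^4$, the term $A_0$ is $o(1/\ell)$, and the integral in Eq. (5) tends to zero by the Riemann–Lebesgue lemma. Hence

$$
P(t)=\frac{\beta^2}{\ell^2}\Bigl|\sum_jw_je^{-iE_jt}\Bigr|^2+o(\ell^{-2}).
$$

Average this over any run of consecutive recurrences in that range whose length is much greater than $\ell^2$. The cross terms drop out, since the $\lambda_j$ are distinct. For $g<0$ the result is

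$$
\langle P\rangle\sim\beta^2\Bigl(\frac{g^2}{2\pi^2\alpha}\Bigr)^{2/3}\sum_jw_j^2 , \tag{7}
$$

which does not depend on time. It exceeds the free prediction by the factor $4\pi\tau\sum w_j^2$, which diverges in this regime.

We now prove the theorems, beginning with a property of $\rho$ that is used throughout. For $0<d\le\alpha$, the part of $\rho$ within distance $d$ of the turning points has integral at most $C\epsilon d^{1/2}$. The remainder has supremum and total variation at most $C\epsilon d^{-1/2}$. The same holds if $\rho$ is cut off to any interval. Convolving the two parts with $v$ gives

$$
\bar V=V_1+V_2,\qquad \|V_1\|_{L^1}\le C\epsilon d^{1/2},\qquad \|V_2\|_{L^\infty}+\|V_2'\|_{L^1}\le C\epsilon d^{-1/2}. \tag{8}
$$

The choice $d=1$ shows that $|v|*\rho$, $\bar V$ and each derivative of $\bar V$ are $O(\epsilon)$ uniformly in $x$.

Our first task is to bound the kernel of $G_z=(\bar H-z)^{-1}$ for $z=E+i\eta$, $\eta>0$. Let $k=\sqrt z$ and $\delta=\epsilon|k|^{-3/2}$. Suppose first that $|z|\ge E_*=C_0\ell^{-2}$, with $C_0$ so large that $\delta$ is small.

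Take $d=1/|k|$ in Eq. (8) and put $q=\sqrt{z-V_2}$, with $k$ and $q$ in the first quadrant. For a solution of $\bar HJ=zJ$, write $J'/J=iq(1-r)/(1+r)$. Then $r'=-2iqr+B$, where

$$
B=\frac{q'}{2q}(1-r^2)+\frac{iV_1}{2q}(1+r)^2 .
$$

We solve this in the form

$$
r(x)=-\int_x^\infty \exp\Bigl(2i\int_x^{x'}q\Bigr)B(x')\,dx'. \tag{9}
$$

The exponential has modulus at most one, and Eq. (8) gives $\int(|q'/q|+|V_1/q|)\le C\delta$. So Eq. (9) is a contraction, with solution $r=O(\delta)$. Moreover,

$$
\Bigl(\ln\frac J{1+r}\Bigr)'=iq-\frac{q'}{2q}(1-r)-\frac{iV_1}{2q}(1+r).
$$

Thus $J=(1+r)\exp[i\int q+O(\delta)]$ is the solution that decays at $+\infty$. Treating $-\infty$ in the same way, we find for $x\ge x'$

$$
G_z(x,x')=\frac i{2k}\exp\Bigl(i\int_{x'}^xq\Bigr)[1+O(\delta)].
$$

Also $|q-k|\le|V_2/k|\le C\epsilon/|k|$. With $G^0_z$ the free kernel, it follows that for $|z|\ge E_*$

$$
|G_z|\le C|z|^{-1/2},\qquad |G_z-G^0_z|\le C\epsilon\bigl(|z|^{-5/4}+|x-x'|\,|z|^{-1}\bigr). \tag{10}
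$$

For smaller $|z|$, write $G_z(x,x')=\int dm_{xx'}(E')/(E'-z)$, where $|m_{xx'}|\le\tfrac12(m_{xx}+m_{x'x'})$. The imaginary part of $G_{iE_*}(x,x)$ is at most $C\ell$, so

$$
\int\frac{E_*\,d|m_{xx'}|}{E'^2+E_*^2}\le C\ell .
$$

In particular $|m_{xx'}|$ gives mass at most $C/\ell$ to $[-2E_*,2E_*]$. Subtracting $G_{iE_*}$ from $G_z$ then yields

$$
|G_z(x,x')|\le C\ell+C\int_{|E'|\le2E_*}\frac{d|m_{xx'}|}{|E'-z|}\qquad(|z|\le E_*).
$$

Put $M(z)=\sup_{x,x'}|G_z(x,x')|$. The last bound, Eq. (10) and Minkowski's inequality give

$$
M\le C\Bigl(\ell+\frac1{\ell\eta}\Bigr),\qquad
\int_{|z|\le E_*}|G_z(x,x')|^2dE\le C\Bigl(1+\frac1{\ell^2\eta}\Bigr). \tag{11}
$$

We turn to Theorem 1. The oscillating part of the potential is not small, so we remove it with a phase, as in the first step of a high-frequency expansion [13]. Define

$$
W(x,t)=\int_0^t[v(x-X(s))-\bar V(x)]\,ds,\qquad a=\partial_xW.
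$$

The function $W$ is periodic and odd in $t$. It therefore vanishes at $t=nT$, and $\bar a=0$. For $0\le t\le T/2$,

$$
W=\tfrac T2\,v*\bigl(\rho\,1_{[0,X(t)]}\bigr)-t\,v*\rho .
$$

Split $\rho$ with $d=1$, and put one derivative on $v$ for the near part and on $\rho$ for the remainder. This gives $\sup_t\|\partial_x^ja\|_{L^1}\le C_j\epsilon$ for every $j\ge0$. The function $\varphi=e^{iW}\phi$ evolves unitarily under $\bar H+R(t)$, where

$$
R=2ia\,\partial_x+i(\partial_xa)+a^2,\qquad \bar R=\overline{a^2}. \tag{12}
$$

So $R$ is of order $\epsilon$ and its average is of order $\epsilon^2$.

Fix $t=nT$, and take $1/\eta=\max(t,\ell^2)$ and $|E|\le\omega/2$. As usual in Floquet theory [14], form the periodic function

$$
\Phi(s)=\sum_{n'\ge0}e^{iz(s+n'T)}\varphi(s+n'T),\qquad 0\le s<T .
$$

It solves $(-i\partial_s+\bar H+R-z)\Phi=-i\delta_Tf$, where $\delta_T$ is the periodic delta function. Let $\mathcal G=(-i\partial_s+\bar H-z)^{-1}$ and $\Phi^0=\mathcal G(-i\delta_Tf)$. Since $|e^{-izt}|\le e$, Fourier inversion bounds the left side of Eq. (3) by

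$$
C\int_{-\omega/2}^{\omega/2}\bigl|\langle f,(\Phi-\Phi^0)(0)\rangle\bigr|\,dE. \tag{13}
$$

For periodic functions we use the norms

$$
\|u\|_j=\sum_{i\le j}\sup_{x,s}|\partial_x^iu|,\qquad \|F\|'_j=\sum_{i\le j}\int\overline{|\partial_x^iF|}\,dx .
$$

We separate the part of $\mathcal G$ that is large near threshold by writing

$$
\mathcal GF=Q\bar F+\mathcal G_1F,\qquad Q=(z+1)^{12}(\bar H+1)^{-12}G_z .
$$

The three operators obey

$$
\|Q\bar F\|_{24}\le CM\|\bar F\|_{L^1},\qquad \|Ru\|'_j\le C\epsilon\|u\|_{j+1},\qquad \|\mathcal G_1F\|_j\le C\|F\|'_{j+3}. \tag{14}
$$

The first bound holds because $(\bar H+1)^{-1}$ gains two derivatives in the supremum norm. The second follows from Eq. (12).

For the third, note that on the constant harmonic $\mathcal G_1$ equals $\sum_{i=1}^{12}(z+1)^{i-1}(\bar H+1)^{-i}$, which is bounded. On the harmonic $e^{-im\omega s}$ with $m\ne0$ it equals

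$$
G_{z_m}=-z_m^{-1}+z_m^{-1}G_{z_m}\bar H,\qquad z_m=z+m\omega,\quad |z_m|\ge|m|\omega/2 . \tag{15}
$$

The first terms sum to a convolution in time with a bounded function, namely a sawtooth plus an absolutely convergent series. The second terms are $O(|m|^{-3/2})$ by Eq. (10), and so are summable. Derivatives are estimated by commuting powers of $\bar H$ through $G_{z_m}$. This proves Eq. (14).

The same argument applies to the source $\delta_Tf$. Hence $\Phi^0=u+O(1)$ in the norm $\|\cdot\|_{24}$, where $u=-iQf/T$ is independent of time.

Time-independent functions are better measured with the weight

$$
\chi=\epsilon^{-1}\sum_{i\le24}\overline{|\partial_x^ia|},\qquad [u]^2=\sum_{i\le24}\int\chi\,|\partial_x^iu|^2dx .
$$

The weight does not depend on $z$, and $\int\chi\le C$. For any time-independent $u$ we have $[u]\le C\|u\|_{24}$ and $\|Ru\|'_{23}\le C\epsilon[u]$.

We now sum the threshold part to all orders and the rest to finite order. For a time-independent function $\xi$, set

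$$
F=R\sum_{i=0}^4(-\mathcal G_1R)^i(\Phi^0-\xi). \tag{16}
$$

Each factor $\mathcal G_1R$ costs four derivatives and gains a factor $\epsilon$. Therefore $F=R(u-\xi)+R\,\Xi$, with $\|\Xi\|_8\le C(1+\epsilon[u]+\epsilon[\xi])$. Using $\bar R=\overline{a^2}$, we obtain

$$
|\bar F(x)|\le C\chi(x)\bigl\{\epsilon+\epsilon^2\bigl(|u(x)-\xi(x)|+[u]+[\xi]\bigr)\bigr\}. \tag{17}
$$

The same estimates show that the affine map $\xi\mapsto Q\bar F$ has Lipschitz constant at most $CM\epsilon^2$ in the norm $\|\cdot\|_{24}$. By Eq. (11) this is at most $C/(\ell^4\eta)$. The map is therefore a contraction for $t\le c\alpha^{4/3}$. We choose $\xi$ to be its fixed point, which satisfies

$$
\|\xi\|_{24}\le C(M\epsilon+[u]). \tag{18}
$$

With this choice, $\Phi^0-\mathcal GF=\sum_{i=0}^5(-\mathcal G_1R)^i(\Phi^0-\xi)$. This function solves the equation for $\Phi$ up to the source

$$
\mathcal E=R(-\mathcal G_1R)^5(\Phi^0-\xi).
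$$

Since $M\le C\ell^3$, we have $\|\mathcal E\|'_3\le C\epsilon^6\ell^3$, and this norm controls the time average of $\|\mathcal E\|_{L^2}$. Duhamel's formula and unitarity give

$$
\sup_s\|\Phi-\Phi^0+\mathcal GF\|_{L^2}\le C\eta^{-1}\epsilon^6\ell^3\le C\ell^{-2}.
$$

It remains to estimate $\langle f,\mathcal GF(0)\rangle$. The part with $\mathcal G_1$ is at most $C\|F\|'_3\le C\epsilon(1+[u]+[\xi])$. The kernel of $Q$ is symmetric, so the other part equals $\int\tilde u\,\bar F$ with $\tilde u=Qf^*$. Equations (17) and (18), together with $M\epsilon^2\le C$, give

$$
|\langle f,\mathcal GF(0)\rangle|\le C\epsilon\,(1+[u]+[\tilde u])+C\epsilon^2\,(M+[u][\tilde u]). \tag{19}
$$

For $|z|\ge E_*$, each of $M$, $[u]$ and $[\tilde u]$ is $O(|z|^{-1/2})$. The remaining range of $E$ has length $O(\ell^{-2})$. There Eq. (11) gives $\int[u]^2dE\le C/(\ell^2\eta)$, because $\chi$ and $(\bar H+1)^{-12}$ are independent of $z$. Over the whole interval $|E|\le\omega/2$, the Schwarz inequality and $1/\eta\le C\ell^4$ therefore yield

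$$
\int[u]\,dE\le C,\qquad \int[u]^2dE\le C\Bigl(\ln\ell+\frac1{\ell^2\eta}\Bigr),\qquad \int M\,dE\le C\ell .
$$

The same bounds hold for $\tilde u$. Inserting Eq. (19) into Eq. (13) gives $C[\epsilon+\epsilon^2/(\ell^2\eta)]$. This proves Theorem 1.

To prove Theorem 2, it now suffices to establish Eq. (5) for the averaged dynamics. We may enlarge $t_\alpha$ so that $\ell^2\ll t_\alpha\ll\ell^4$. The rescaled potential $U_\alpha(y)=\ell^2\bar V(\ell y)$ is the convolution of the approximate identity $\ell v(\ell y)/g$ with

$$
\frac{\sigma}{\sqrt{y(1-y/y_1)}}\quad(0<y<y_1),\qquad y_1=2\alpha/\ell\asymp\ell^2 .
$$

Thus $U_\alpha\to U$ locally in $L^1$, and locally in $C^1$ away from $y=0$. For $Y\ge2$, the supremum and total variation of $U_\alpha$ on $(-\infty,-Y]$ and on $[Y,y_1/2]$ are at most $CY^{-1/2}$.

Let $\mu_\alpha$ and $\mu_\alpha^0$ be $\ell$ times the spectral measures of $\ell^2\bar H$ and $\ell^2p^2$ in the state $f$. We first show that the distant turning point has no effect on $\mu_\alpha$ at the resolution we need. Suppose that $\zeta\to\zeta_0$, where $\zeta_0$ is either positive or in the upper half plane, and that $y_1\operatorname{Im}\zeta\to\infty$. We claim that

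$$
\int\frac{d\mu_\alpha(\lambda)}{\lambda-\zeta}=\ell^{-1}\langle f,G_{\zeta/\ell^2}f\rangle\longrightarrow\beta\,\Omega(\zeta_0+i0). \tag{20}
$$

Fix a large $Y$. On $[Y,y_1/2]$, define $r$ as before for the solution decaying at $+\infty$, now with $q=\sqrt{\zeta-U_\alpha}$ and $V_1=0$. Because $\operatorname{Im}(J'/J)>0$, we have $|r|\le1+2|q|/\operatorname{Re}q\le C$.

This $r$ obeys Eq. (9) with upper limit $y_1/2$, plus a boundary term. At fixed $y$ the boundary term is $O(e^{-cy_1\operatorname{Im}\zeta})$, and so tends to zero. The functions $r$ are bounded and equicontinuous, and the integrals have uniformly small tails. Every subsequential limit therefore solves Eq. (9) for $U$ at $\zeta_0$. For large $Y$ that equation has only one solution with $|r|\le C$. The same argument applied to $h$ identifies this solution with the one belonging to $h$ at $\zeta_0+i0$.

The solution decaying at $+\infty$, normalized at $Y$, thus converges locally uniformly to that of $h$. Likewise the solution decaying at $-\infty$ converges to the one proportional to $e^{-i\sqrt{\zeta_0}\,y}$ for $y<0$. The limiting Wronskian is nonzero, since at $y=0$ the first solution carries nonnegative current and the second carries strictly negative current. Hence the rescaled Green kernel converges locally uniformly. Equation (20) follows, because $f$ decays rapidly and Eq. (11) bounds the kernel by a power of $\ell$. Taking $\zeta$ fixed in the upper half plane shows that $\mu_\alpha\to\beta\mu$ vaguely, with $\int d\mu_\alpha/(1+\lambda^2)$ bounded.

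Next we locate the weight of each bound state. The difference $U_\alpha1_{y<y_1/2}-U$ tends to zero in $L^1+L^\infty$. The truncated operator therefore converges to $h$ in norm as a map from $H^1$ to $H^{-1}$. Consequently $\ell^2E_j\to\lambda_j$, and the eigenfunctions converge uniformly. Their squared overlaps with $f$, multiplied by $\ell$, tend to $\beta w_j$.

For fixed $j$, the potential exceeds $\lambda_j/2$ outside a fixed interval, so the eigenfunction decays exponentially, uniformly in $\alpha$. It is thus an eigenfunction of the full operator $\ell^2\bar H$ up to an error $O(e^{-cy_1})$. Let $I_j$ be the interval $|\lambda-\ell^2E_j|\le\ell^{-3}$. The spectral component of this eigenfunction outside $I_j$ is exponentially small, so the Schwarz inequality gives $\liminf\mu_\alpha(I_j)\ge\beta w_j$. Vague convergence gives the opposite inequality, and hence

$$
\mu_\alpha(I_j)\longrightarrow\beta w_j. \tag{21}
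$$

Put $\theta=\ell^2/t_\alpha$, so that $\theta\to0$ and $y_1\theta\to\infty$. Let $\Pi_\theta(\lambda)=\theta/[\pi(\lambda^2+\theta^2)]$, and set $N=N_0=0$ for $\lambda\le0$. We will show that

$$
\Bigl\|\Pi_\theta*\Bigl[\mu_\alpha-\mu_\alpha^0-\beta\sum_jw_j\delta_{\ell^2E_j}-\beta(N-N_0)\Bigr]\Bigr\|_{L^1}\longrightarrow0. \tag{22}
$$

Fix a large $\Lambda$ and consider first $|\lambda|>\Lambda$. Here $z=E+i/t_\alpha$ with $|E|>\Lambda\ell^{-2}$. For $|E|\le\alpha$ we use the second bound in Eq. (10). For $|E|>\alpha$ we use

$$
|\langle f,(G_z-G_z^0)f\rangle|\le\|G^0_zf^*\|_{L^\infty}\|\bar V\|_{L^1}\|G_zf\|_{L^\infty}\le C|z|^{-3/2},
$$

where the first factor is $O(1/|z|)$ by the identity in Eq. (15). Integration gives

$$
\int_{|\lambda|>\Lambda}|\Pi_\theta*(\mu_\alpha-\mu_\alpha^0)|\,d\lambda\le C\Lambda^{-1/4}+C\ell\epsilon\ln\alpha . \tag{23}
$$

The last term tends to zero. The remaining terms in Eq. (22) also have tails that vanish as $\alpha$ and then $\Lambda$ tend to infinity.

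Now consider $[-\Lambda,\Lambda]$. The explicit free density gives $\Pi_\theta*\mu_\alpha^0\to\beta N_0$ in $L^1$ on this interval. Fix $j_0$ and delete from $\mu_\alpha$ its restrictions to the $I_j$ with $j<j_0$. By Eq. (21) and $\ell^{-3}\ll\theta$, each deleted piece, after smoothing, differs from $\beta w_j\Pi_\theta(\lambda-\ell^2E_j)$ by $o(1)$ in $L^1$.

Call the smoothed remainder $N_\alpha$. It is nonnegative, and by Eq. (20) it tends to $\beta N$ at each $\lambda>0$. By vague convergence, its integral over $[-\Lambda,\Lambda]$ tends to $\beta\int_0^\Lambda N+\beta\sum_{j\ge j_0}w_j$. We write

$$
|N_\alpha-\beta N|=N_\alpha-\beta N+2(\beta N-N_\alpha)_+
$$

and apply dominated convergence to the last term. This gives

$$
\limsup_{\alpha\to\infty}\int_{-\Lambda}^{\Lambda}|N_\alpha-\beta N|\,d\lambda\le\beta\sum_{j\ge j_0}w_j .
$$

Finally, $\Pi_\theta*(N-N_0)\to N-N_0$ in $L^1$. Letting $j_0$ and $\Lambda$ tend to infinity proves Eq. (22).

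Take the Fourier transform of the function in Eq. (22) at $\tau=t/\ell^2$. The transforms of $\mu_\alpha$ and $\mu_\alpha^0$ are $\ell\langle f,e^{-it\bar H}f\rangle$ and $\ell A_0(t)$. The smoothing only multiplies the result by $e^{-t/t_\alpha}\ge1/e$. This gives Eq. (5) for the averaged dynamics, uniformly in $0\le t\le t_\alpha$. With Theorem 1, the proof of Theorem 2 is complete.

These results are asymptotic in the field. We have not computed the constants, so we make no quantitative claim at the value $S=10$ used in Ref. [2]. We have also proved nothing beyond $t=c\alpha^{4/3}$. A coupling of order $\epsilon$ acting on a state of width $\ell$ suggests a golden rule decay rate $\epsilon^2/\ell\sim\alpha^{-4/3}$. We therefore expect the plateau to end on that time scale, but this remains a conjecture.

In summary, free motion in the field accounts for the recurrences of a one-dimensional short-range well during the first $o(\alpha^{2/3})$ cycles and no longer. After that, the time the well spends near its turning point determines their height, through a law that is independent of the shape of the well and of the initial state apart from the scales $\ell$ and $\beta$. For an attractive well, a fraction of order $\alpha^{-1/3}$ of the wavepacket is captured at the turning point. This fraction produces recurrences of undiminished mean height for all $\alpha^{2/3}\ll t\ll\alpha^{4/3}$, at any fixed driving frequency.

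---

[1] A. R. Dardia, S. Walker, Y. Bai, P. Kousis, A. S. Landsman and D. M. Weld, arXiv:2606.00242.

[2] V. Poduri, D. A. Browne and U. Patil, "Recurrences in Driven Quantum Systems," arXiv preprint (September 1994).

[3] A. Fring, V. Kostrykin and R. Schrader, J. Phys. A **30**, 8599 (1997).

[4] J. Fröhlich, A. Pizzo and B. Schlein, arXiv:1004.1389.

[5] O. Costin, J. L. Lebowitz and C. Stucchio, arXiv:math-ph/0609069.

[6] W. C. Henneberger, Phys. Rev. Lett. **21**, 838 (1968).

[7] M. Pont, N. R. Walet, M. Gavrila and C. W. McCurdy, Phys. Rev. Lett. **61**, 939 (1988).

[8] T. P. Grozdanov, P. S. Krstić and M. H. Mittleman, Phys. Lett. A **149**, 144 (1990).

[9] O. V. Smirnova, JETP **90**, 609 (2000).

[10] M. Gavrila, I. Simbotin and M. Stroe, Phys. Rev. A **78**, 033404 (2008).

[11] E. Floriani, J. Dubois and C. Chandre, arXiv:2107.01946.

[12] A. M. Ishkhanyan, arXiv:1509.00019.

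[13] S. Rahav, I. Gilary and S. Fishman, Phys. Rev. A **68**, 013820 (2003).

[14] J. S. Howland, Math. Ann. **207**, 315 (1974); K. Yajima, J. Math. Soc. Japan **29**, 729 (1977).
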